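\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate,a4wide,hyperref}

\newtheorem{mthm}{Theorem}
\renewcommand{\themthm}{\Alph{mthm}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{defn}[prop]{Definition}
\theoremstyle{remark}
\newtheorem{rema}[prop]{\bf Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\wt}{\widetilde}
\newcommand{\mc}{\mathcal}
\newcommand{\cc}{\mathbf c}
\newcommand{\Rho}{\mathsf P}
\newcommand{\pa}{\partial}
\newcommand{\Ups}{\Upsilon}
\newcommand{\Ga}{\Gamma_A{}^C{}_B}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\grad}{grad}

\title{Modified conformal extensions and arbitrary twistor spinors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53C18, 53A20, 53B30, 53C27}
\keywords{Patterson--Walker metric, projective structure, conformal structure, twistor spinor, tractor connection}

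\begin{document}

\begin{abstract}
Modified conformal extensions of projective structures are known to be characterized by a nowhere vanishing pure twistor spinor with integrable kernel and a condition on the Weyl tensor. We write that condition in spinorial form and show that any non-trivial twistor spinor satisfying it suffices. Purity, integrability and the absence of zeros are not needed, and the conclusion holds near every point. We also remove the restriction to split signature by enlarging the construction with a flat factor. The Weyl tensor is shown to vanish near all points where the spinor degenerates.
\end{abstract}

\maketitle

\section{Introduction}

A torsion-free affine connection $D$ on an $n$-manifold $M$ induces a metric of signature $(n,n)$ on $T^*M$, its \emph{Patterson--Walker (PW) metric} \cite{PW}. Adding the pullback of a symmetric tensor $\Phi$ gives the \emph{modified PW metric}
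\begin{equation}\label{modPW}
2\,dx^A\odot dp_A+\bigl(\Phi_{AB}-2\Ga\,p_C\bigr)\,dx^A\odot dx^B .
\end{equation}
Such metrics are recognized by a parallel isotropic distribution and a curvature condition, see \cite{Af} and \cite[Theorem 4.5]{De}. If $D$ preserves a volume form and $p$, $\Phi$ are given projective weight $2$, the conformal class of \eqref{modPW} depends on $D$ only through its projective class. This is shown in \cite{HSSTZ} for $\Phi=0$. The general case is due to Hammerl, Sagerschnig, \v Silhan and \v Z\'adn\'ik \cite{HSSZ}, who call the result a \emph{modified conformal extension}. By their main theorem, a split-signature conformal structure is locally of this kind if and only if
\begin{enumerate}[(a)]
\item it admits a pure twistor spinor $\chi$ with integrable kernel, and
\item its Weyl tensor satisfies $W_{abcd}v^aw^d=0$ for all $v,w\in\ker\chi$.
\end{enumerate}

Condition (a) asks three things of the twistor spinor: it has no zeros, it is pure, and its kernel is integrable. None of them follows from the twistor equation. For pure spinors, integrability is analyzed in \cite[section 5.2.4]{TC} and \cite[section 6]{Ba}. The exceptional dimension is six, where the conformal structures of generic $3$-plane fields carry pure twistor spinors with non-integrable kernel \cite{Br,HS}. We claim nothing new about integrability for pure spinors in other dimensions. Lischewski \cite{L1,L2} described the zero sets of twistor spinors. He also proved that a twistor spinor is locally conformally parallel on a dense open set if its spin tractor has a non-zero annihilator. Twistor spinors of higher valence on the extensions with $\Phi=0$ are studied in \cite{TC2}. We know of no version of the above characterization that allows non-pure spinors, zeros or other signatures.

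For a pure spinor, (b) is equivalent to
\begin{equation}\label{W}
W_{abcd}\;\gamma^a\chi\otimes\gamma^d\chi=0 .
\end{equation}
This equation makes sense for any spinor, and it says that $W_{abcd}u^aw^d=0$ for all $u,w\in(\ker\chi)^\perp$. Kernels and tensor products are taken over $\R$. Our first result is that, with (b) written in this way, all three assumptions can be dropped.

\begin{mthm}\label{A}
Let $(\wt M,\cc)$ be a connected conformal spin manifold of signature $(n,n)$, $n\ge2$, with a twistor spinor $\chi\not\equiv0$ satisfying \eqref{W}. Then every point of $\wt M$ has a neighborhood isomorphic to an open subset of a modified conformal extension of an $n$-dimensional projective structure. Conversely, any such extension locally admits such a spinor.
\end{mthm}

The assumption on the signature can be removed too. Let $D$ be a volume-preserving torsion-free connection on a manifold $M$ of dimension $k\ge2$, with projective Schouten tensor $\Rho^D=\Ric^D/(k-1)$. Let $(U,h)$ be a pseudo-Euclidean vector space and let $\Phi$, $\Psi$ be symmetric $2$-tensors on $M$ with values in $\R$ and $U$, respectively. On $T^*M\times U$, with $y\in U$, we consider
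\begin{equation}\label{ext}
\begin{split}
g&=2\,dx^A\odot dp_A+h(dy,dy)+H_{AB}\,dx^A\odot dx^B,\\
H_{AB}&=\Phi_{AB}-2\Ga\,p_C+h(\Psi_{AB},y)-\Rho^D_{AB}\,h(y,y).
\end{split}
\end{equation}
The conformal class of $g$ is again projectively invariant, and we call it a \emph{modified conformal extension with screen $U$}. Over projectively flat surfaces and with $\Psi=0$, metrics of this form appear in the work of Derdzinski and Roter on parallel Weyl tensors \cite{DR}. For Riemann extensions with a parallel isotropic distribution of non-maximal rank, see also \cite{DM}.

\begin{mthm}\label{B}
Let $(\wt M,\cc)$ be a connected conformal spin manifold of dimension $m\ge4$ and arbitrary signature, with a twistor spinor $\chi\not\equiv0$ satisfying \eqref{W}. Then every point has a neighborhood that is conformally flat or isomorphic to an open subset of a modified conformal extension with a screen. Conversely, structures of both kinds locally admit such a spinor.
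\end{mthm}

Both theorems rest on the following description of the spinor. Its last part is what lets us treat every point, and not only a dense open set.

\begin{mthm}\label{C}
In the setting of Theorem \ref{B}, suppose that $W\not\equiv0$. Let $k$ be the minimum of $\dim\ker\chi$ and let $\Sigma$ be the set where $\dim\ker\chi>k$. Then $k\ge2$, the set $\Sigma$ is closed and nowhere dense, and it contains the zeros of $\chi$. Moreover:
\begin{enumerate}[(i)]
\item off $\Sigma$, the kernel of $\chi$ is integrable, and $\chi$ is locally parallel for a metric in $\cc$ of the form \eqref{ext} over a $k$-dimensional base;
\item $W$ vanishes on a neighborhood of $\Sigma$.
\end{enumerate}
In particular, $\Sigma$ is empty if $\cc$ is real-analytic.
\end{mthm}

The construction is described in section \ref{s-con} and the theorems are proved in section \ref{s-char}. Section \ref{s-ex} contains non-flat examples with non-pure spinors and with zeros. It also shows that Theorem \ref{A} becomes false if \eqref{W} is replaced by the literal condition (b), or by the complex-bilinear version of \eqref{W}.

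\section{Construction}\label{s-con}

In this section we fix conventions, show that \eqref{ext} is projectively invariant and compute the curvature components needed later. This gives the converse parts of Theorems \ref{A} and \ref{B}.

\subsection{Preliminaries}
All objects are smooth. Let $g\in\cc$ have Levi-Civita connection $\nabla$ and write $T=T\wt M$. We use dual frames $e_a$, $e^a$ and sum over repeated indices. Bivectors act by $(X\wedge Y)Z=g(Y,Z)X-g(X,Z)Y$. The curvature, Weyl, Schouten and Cotton tensors satisfy
\begin{gather}
R(X,Y)=W(X,Y)+\Rho X\wedge Y+X\wedge\Rho Y,\qquad C(X,Y)=(\nabla_X\Rho)Y-(\nabla_Y\Rho)X,\notag\\
(\nabla_{e_a}W)(X,Y)e^a=-(m-3)\,C(X,Y).\label{div}
\end{gather}
We put $R(X,Y,Z,Z')=g(R(X,Y)Z,Z')$, and likewise for $W$. If $\Rho$ takes values in an isotropic distribution $N$, then $\Ric=(m-2)\Rho$ and
\begin{equation}\label{RW}
R(u,X,Y,w)=W(u,X,Y,w)+\Rho(X,Y)\,g(u,w),\qquad u,w\in N^\perp .
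\end{equation}

The spinor bundle $\mathbb S$ may be associated with any non-zero finite-dimensional real Clifford module. Complex spinors are included by forgetting the complex structure. Clifford multiplication is written by juxtaposition, with $XY+YX=2g(X,Y)$; the opposite convention amounts to replacing $g$ by $-g$. A skew endomorphism $A$ of $T$ acts on spinors by $A\cdot\phi=\frac14(Ae_a)e^a\phi$.

A \emph{twistor spinor} is a solution $\chi$ of $\nabla_X\chi=X\psi$ for some spinor $\psi$. The standard prolongation, cf.\ \cite{BFGK,L1}, reads
\begin{equation}\label{tw}
\nabla_X\chi=X\psi,\qquad \nabla_X\psi=-\tfrac12(\Rho X)\chi,\qquad W(X,Y)\cdot\psi=-\tfrac12C(X,Y)\chi .
\end{equation}
For the metric $e^{2f}g$, the pair $(\chi,\psi)$ is replaced by $\bigl(e^{f/2}\chi,\,e^{-f/2}(\psi+\frac12(\grad f)\chi)\bigr)$. If $\chi\not\equiv0$, then \eqref{tw} shows that $\chi$ and $\psi$ have no common zero, so the zero set of $\chi$ has empty interior.

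The kernel $\ker\chi=\{v\in T: v\chi=0\}$ is isotropic wherever $\chi\ne0$. As $\lambda$ runs through $\mathbb S^*$, the vectors $u_\lambda=\lambda(e^a\chi)e_a$ fill out $(\ker\chi)^\perp$. Hence \eqref{W} is equivalent to
\begin{equation}\label{W'}
W(u,X,Y,w)=0\qquad\text{for all }u,w\in(\ker\chi)^\perp\text{ and }X,Y\in T .
\end{equation}

\subsection{Extensions with a screen}
A torsion-free connection is \emph{special} if it preserves a volume form. Two special connections in a projective class are related by
\[
\widehat\Gamma_A{}^C{}_B=\Ga+\delta_A^C\Ups_B+\delta_B^C\Ups_A,\qquad
\Rho^{\widehat D}=\Rho^D-D\Ups+\Ups\odot\Ups,\qquad \Ups=df .
\]
Here $\odot$ is the symmetrized tensor product. We give $\Phi$ and $\Psi$ the projective weights $2$ and $1$, that is, $\widehat\Phi=e^{2f}\Phi$ and $\widehat\Psi=e^f\Psi$. We write $|y|^2=h(y,y)$.

\begin{lem}\label{inv}
The substitution $\widehat y=e^fy$, $\widehat p=e^{2f}(p-\frac12|y|^2\Ups)$ transforms the metric \eqref{ext} of $(\widehat D,\widehat\Phi,\widehat\Psi)$ into $e^{2f}$ times the metric of $(D,\Phi,\Psi)$.
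\end{lem}

\begin{proof}
Let $\theta(D,p)$ denote \eqref{modPW} with $\Phi=0$. Then
\begin{align*}
\theta(\widehat D,\widehat p)&=e^{2f}\theta\bigl(D,p-\tfrac12|y|^2\Ups\bigr)=e^{2f}\bigl(\theta(D,p)-\Ups\odot d|y|^2-|y|^2D\Ups\bigr),\\
h(d\widehat y,d\widehat y)&=e^{2f}\bigl(h(dy,dy)+\Ups\odot d|y|^2+|y|^2\,\Ups\odot\Ups\bigr),\\
-|\widehat y|^2\,\Rho^{\widehat D}&=e^{2f}|y|^2\bigl(-\Rho^D+D\Ups-\Ups\odot\Ups\bigr).
\end{align*}
All terms with $\Ups$ cancel in the sum. The terms with $\Phi$ and $\Psi$ are multiplied by $e^{2f}$.
\end{proof}

Composing two such substitutions corresponds to adding the functions $f$. The following is therefore independent of the choice of $D$.

\begin{defn}
The \emph{modified conformal extension with screen $U$} of an oriented projective structure, determined by the weighted tensors $\Phi$ and $\Psi$, is the conformal class of \eqref{ext}.
\end{defn}

For $U=0$ this is the construction of \cite{HSSZ}. In split signature a screen gives no new structures:

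\begin{lem}\label{split}
If \eqref{ext} has signature $(n,n)$, it is the modified PW metric of a special connection in dimension $n$.
\end{lem}

\begin{proof}
The screen has signature $(l,l)$ with $l=n-k$. Choose linear coordinates $(z^\mu,q_\mu)$ on $U$ with $|y|^2=2z^\mu q_\mu$, and write $h(\Psi_{AB},y)=\Psi^\mu_{AB}q_\mu+\Psi_{AB\mu}z^\mu$. Then \eqref{ext} has the form \eqref{modPW} with base coordinates $(x,z)$ and fibre coordinates $(p,q)$. The modification tensor is $\Phi_{AB}+\Psi_{AB\mu}z^\mu$. The only non-zero Christoffel symbols are $\Ga$ and $\Gamma_A{}^\mu{}_B=\Rho^D_{AB}z^\mu-\frac12\Psi^\mu_{AB}$. The latter do not contribute to the trace, so the connection preserves the product of a $D$-parallel volume form with $dz^1\wedge\dots\wedge dz^l$.
\end{proof}

\subsection{Curvature relations}
Consider more generally
\begin{equation}\label{walker}
g=2\,dx^A\odot dp_A+h_{ij}\,dy^i\odot dy^j+H_{AB}(x,y,p)\,dx^A\odot dx^B ,
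\end{equation}
with $h_{ij}$ constant and $H_{AB}$ symmetric but otherwise arbitrary. Put $\pa_A=\pa/\pa x^A$, $\pa_i=\pa/\pa y^i$ and $\xi^A=\pa/\pa p_A$, and let $\pa_\alpha$ stand for any of the $\pa_i$ and $\xi^A$. The $\xi^A$ span an isotropic distribution $N$, and the $\pa_\alpha$ span $N^\perp$.

\begin{lem}\label{curv}
For the metric \eqref{walker} the following holds.
\begin{enumerate}[(i)]
\item $N$ is parallel, $R(X,Y)N^\perp\subset N$, and $R(\pa_\alpha,\pa_A,\pa_B,\pa_\beta)=-\frac12\pa_\alpha\pa_\beta H_{AB}$.
\item Suppose that $\Ga:=-\frac12\,\pa H_{AB}/\pa p_C$ depends only on $x$, and let $D$ be the connection with these symbols. Then
\[
\Ric=\bigl(\Ric^D_{AB}+\Ric^D_{BA}-\tfrac12h^{ij}\pa_i\pa_jH_{AB}\bigr)\,dx^A\otimes dx^B ,
\]
and $R(X,Y)$ acts on the spinors annihilated by $N$ as the scalar $-\frac12\tr R^D(X,Y)$.
\end{enumerate}
\end{lem}

\begin{proof}
The Koszul formula gives
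\[
\nabla_{\pa_\alpha}\pa_\beta=0,\qquad \nabla_{\pa_A}\pa_\alpha=\tfrac12(\pa_\alpha H_{AB})\,\xi^B,\qquad
\nabla_{\pa_A}\pa_B\equiv\Ga\,\pa_C \pmod{N^\perp}.
\]
Thus $N$ is parallel, the $\pa_\alpha$ are parallel modulo $N$, and $R(\pa_\alpha,\pa_A)\pa_\beta=\frac12(\pa_\alpha\pa_\beta H_{AB})\xi^B$. This proves (i).

In the situation of (ii), the bundle $T/N^\perp\cong N^*$ with its connection is the pullback of $(TM,D)$. Put $E_A=\pa_A-\frac12H_{AB}\xi^B$. The frame $(E_A,\pa_i,\xi^A)$ has the dual frame $(\xi^A,h^{ij}\pa_j,E_A)$, so
\[
\Ric(X,Y)=R(E_C,X,Y,\xi^C)+R(E_C,Y,X,\xi^C)+h^{ij}R(\pa_i,X,Y,\pa_j).
\]
Together with (i), this is the stated formula. By (i), we can also write $R(X,Y)=\xi^A\wedge Z_A$ for some vectors $Z_A$. On a spinor annihilated by $N$ this acts as the scalar $\frac12g(\xi^A,Z_A)=\frac12\tr(R(X,Y)|_N)=-\frac12\tr R^D(X,Y)$.
\end{proof}

\begin{prop}\label{converse}
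For the metric \eqref{ext}, any non-zero spinor annihilated by $N$ at one point extends to a local parallel spinor satisfying \eqref{W}.
\end{prop}

\begin{proof}
Lemma \ref{curv} gives $\Ric=(2(k-1)+\dim U)\Rho^D=(m-2)\Rho^D$, hence $\Rho=\Rho^D$. It also gives $R(u,X,Y,w)=\Rho(X,Y)g(u,w)$ for $u,w\in N^\perp$. By \eqref{RW}, $W(u,X,Y,w)=0$ for these $u,w$. The spinors annihilated by $N$ form a non-zero parallel subbundle, which is flat because $D$ is special. A non-zero parallel section $\chi$ of it has $(\ker\chi)^\perp\subset N^\perp$, so \eqref{W'} holds.
\end{proof}

\section{Characterization}\label{s-char}

Throughout this section, $\chi\not\equiv0$ is a twistor spinor satisfying \eqref{W}, and $N=\ker\chi$. We first show that non-zero Weyl curvature forces the spin tractor of $\chi$ to have a non-zero annihilator. We then treat the regular and the singular points in turn.

\subsection{Consequences of the Weyl condition}
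We write $T\chi=\{X\chi: X\in T\}$. Condition \eqref{W'} says that $W(u,X)\in\Lambda^2N$ for all $u\in N^\perp$.

\begin{lem}\label{cotton}
We have $C(u,X)\in N$ for all $u\in N^\perp$ and $X\in T$. On an open set where all $W(X,Y)Z$ lie in $N$, all $C(X,Y)$ lie in $N$.
\end{lem}

\begin{proof}
Put $B(X,Y,Z)=(W(X,Y)Z)\chi$. By \eqref{div} and \eqref{tw},
\begin{equation}\label{divB}
(\nabla_{e_a}B)(X,Y,e^a)=-(m-3)\,C(X,Y)\chi+4\,W(X,Y)\cdot\psi=-(m-1)\,C(X,Y)\chi .
\end{equation}
This proves the second claim.

Condition \eqref{W} reads $e^b\chi\otimes B(e_b,X,Z)=0$. Its divergence in $Z$ is, by \eqref{divB},
\[
-(m-1)\,e^b\chi\otimes C(e_b,X)\chi+W(e_b,X,e_a,e_c)\,e^be^a\psi\otimes e^c\chi=0 .
\]
Since $W$ is trace-free and satisfies the first Bianchi identity,
\[
W(e_b,X,e_a,e_c)\,e^be^a\psi=\tfrac12W(X,e_c,e_b,e_a)\,e^be^a\psi=-2\,W(X,e_c)\cdot\psi=-C(e_c,X)\chi .
\]
Thus $\tau=e^b\chi\otimes C(e_b,X)\chi$ satisfies $(m-1)\tau+\tau^t=0$, where $t$ exchanges the two factors. As $m-1\ne\pm1$, we get $\tau=0$. Applying $\lambda\in\mathbb S^*$ to the first factor gives $C(u_\lambda,X)\chi=0$.
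\end{proof}

\begin{lem}\label{alt}
Suppose that $\chi\neq0$ and that $\dim N$ is constant near a point. If $\psi\notin T\chi$ at this point, then $F\mapsto F\cdot\psi$ is injective on $\Lambda^2N$ there.
\end{lem}

\begin{proof}
Differentiating $v\chi=0$ for a local section $v$ of $N$ gives
\begin{equation}\label{dv}
vX\psi=-(\nabla_Xv)\chi\in T\chi .
\end{equation}
At the given point, choose a basis $v_A$ of $N$ and vectors $w^A$ spanning an isotropic subspace, with $g(v_A,w^B)=\delta_A^B$. The operators $\pi_A=\frac12v_Aw^A$ (no summation) are commuting projections, and $1-\pi_A=\frac12w^Av_A$. They fix $\chi$. They also preserve $T\chi$, because $[\pi_A,X]$ is a vector for each vector $X$. By \eqref{dv}, $\pi_A\psi\in T\chi$. Therefore
\[
\psi_0:=\prod_A(1-\pi_A)\,\psi\equiv\psi\pmod{T\chi}.
\]
In particular $\psi_0\ne0$, and $w^A\psi_0=0$ for all $A$.

Let $F=\sum_{A<B}F^{AB}v_A\wedge v_B$. We have $v_Av_BX\chi=0$ for every $X$, so $F\cdot\psi=F\cdot\psi_0$. Finally, $w^Bw^A(F\cdot\psi_0)=2F^{AB}\psi_0$ for $A<B$, so $F\cdot\psi$ determines $F$.
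\end{proof}

\begin{prop}\label{key}
Let $O$ be an open set on which $\chi\ne0$ and $\dim N$ is constant. Then $\psi\in T\chi$ at every point of $O$ where $W\ne0$.
\end{prop}

\begin{proof}
Over $O$ the spaces $T\chi$ form a subbundle, so the subset where $\psi\notin T\chi$ is open. We show that $W=0$ on this subset.

For $u\in N^\perp$ we have $W(u,X)\in\Lambda^2N$, and $W(u,X)\cdot\psi=-\frac12C(u,X)\chi=0$ by Lemma \ref{cotton}. Lemma \ref{alt} gives $W(u,X)=0$. By pair symmetry, $W(X,Y)\in\Lambda^2N$ for all $X,Y$, so $W(X,Y)Z\in N$. The second part of Lemma \ref{cotton} now gives $W(X,Y)\cdot\psi=-\frac12C(X,Y)\chi=0$. Applying Lemma \ref{alt} once more, we get $W=0$.
\end{proof}

To pass from one open set to all of $\wt M$, we use the standard tractor bundle $\mc T$ \cite{BEG}. A metric in $\cc$ identifies it with $\R\oplus T\oplus\R$. Its metric, connection and curvature are given, for $I=(\sigma,\mu,\rho)$, by
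\begin{align*}
\langle I,I\rangle&=2\sigma\rho+g(\mu,\mu),\\
\nabla_XI&=\bigl(X\sigma-g(X,\mu),\ \nabla_X\mu+\sigma\Rho X+\rho X,\ X\rho-\Rho(X,\mu)\bigr),\\
\Omega(X,Y)I&=\bigl(0,\ W(X,Y)\mu+\sigma C(X,Y),\ -g(C(X,Y),\mu)\bigr).
\end{align*}
We also regard $\sigma$, $\mu$, $\rho$ as bundle maps on $\mc T$. The annihilator of the spin tractor $(\chi,\psi)$ is
\[
\mc N=\{(\sigma,\mu,\rho):\ \mu\chi=2\sigma\psi,\ \ \mu\psi=-\rho\chi\}.
\]
It is independent of the metric and is a parallel isotropic subbundle of $\mc T$, cf.\ \cite{L2}. Indeed, if $I$ is parallel along a curve, then the pair $(\mu\chi-2\sigma\psi,\,-\mu\psi-\rho\chi)$ satisfies the first two equations of \eqref{tw} along that curve. Isotropy holds because for $I\in\mc N$ the number $2\sigma\rho+g(\mu,\mu)$ annihilates both $\chi$ and $\psi$.

\begin{prop}\label{sigma}
Suppose that $W\not\equiv0$. Then $\mc N$ has rank $k+1$ with $k\ge2$. The set $\Sigma$ where $\sigma$ vanishes on $\mc N$ is closed and nowhere dense. Off $\Sigma$, we have $\chi\ne0$, $\dim N=k$ and $N=\mu(\mc N\cap\ker\sigma)$. On $\Sigma$, we have $\dim N>k$.
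\end{prop}

\begin{proof}
Suppose that $2\psi=\eta\chi$ at a point, for some vector $\eta$. Then $\chi\neq0$ there, and $\mc N$ is spanned by
\begin{equation}\label{N}
\bigl(1,\eta,-\tfrac12g(\eta,\eta)\bigr)\qquad\text{and}\qquad\bigl(0,v,-g(v,\eta)\bigr),\quad v\in N .
\end{equation}
Conversely, $\psi\in T\chi$ at every point off $\Sigma$, by the definition of $\mc N$.

The function $\dim N$ is locally constant on a dense open set, and $\chi\ne0$ on a dense open set. So Proposition \ref{key} provides a point where $W\ne0$ and $\psi\in T\chi$. Hence $\mc N\ne0$. If $k+1$ is its rank, \eqref{N} gives the claims off $\Sigma$. If $k\le1$, then $\Lambda^2N=0$ at the point just found. This would force first $W(u,X)=0$ for $u\in N^\perp$, and then $W(X,Y)\in\Lambda^2N=0$. So $k\ge2$.

Suppose that $\sigma$ vanishes on $\mc N$ over an open set. As $\mc N$ is parallel, the first component of the tractor connection shows that $\mu$ vanishes on $\mc N$ there. The second component then shows the same for $\rho$. This contradicts $\mc N\ne0$, so $\Sigma$ is nowhere dense. At a point of $\Sigma$, either $\chi=0$ and $N=T$, or $\mu$ maps $\mc N$ injectively to $N$. In both cases $\dim N>k$.
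\end{proof}

Thus $k$ and $\Sigma$ are those of Theorem \ref{C}. In the next two subsections we assume that $W\not\equiv0$.

\subsection{Regular points}
The next lemma is a version of \cite[Proposition 5]{L2}; for pure spinors see \cite[Proposition 4.2]{HSSTZ}. We include a proof, since we need it at every point off $\Sigma$.

\begin{lem}\label{scale}
Near any point off $\Sigma$, the spinor $\chi$ is parallel for some metric in $\cc$.
\end{lem}

\begin{proof}
A local section of $\mc N$ with $\sigma=1$ provides a vector field $\eta$ with $2\psi=\eta\chi$. From \eqref{dv} and from $2\nabla_X\psi=-(\Rho X)\chi$ we obtain, modulo $N$,
\[
\nabla_Xv\equiv g(v,\eta)X-g(v,X)\eta,\qquad
\nabla_X\eta\equiv-\Rho X-g(X,\eta)\eta+\tfrac12g(\eta,\eta)X ,
\]
for sections $v$ of $N$. Let $u,w$ be sections of $N^\perp$. The first relation shows that $g(\nabla_uw,v)=-g(v,\eta)g(u,w)$ is symmetric in $u,w$, so $N^\perp$ is integrable. The second shows that $g(\nabla_u\eta,w)$ is symmetric, so $g(\eta,\cdot)$ is closed on the leaves. By the Poincar\'e lemma with parameters, there is a local function $f$ with $\grad f+\eta\in N$. Then $\psi+\frac12(\grad f)\chi=0$, and $\chi$ is parallel for $e^{2f}g$.
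\end{proof}

The coordinates below adapt the classical construction for Riemann extensions, cf.\ \cite{Af,De,DM}.

\begin{prop}\label{normal}
Let $g\in\cc$ be a local metric off $\Sigma$ for which $\chi$ is parallel. Then $g$ locally has the form \eqref{ext}, with $N$ spanned by the $\pa/\pa p_A$.
\end{prop}

\begin{proof}
The distributions $N$ and $N^\perp$ are parallel, and $\Rho$ takes values in $N$ by \eqref{tw}. From \eqref{RW} and \eqref{W'} we get
\begin{equation}\label{Ru}
R(u,X,Y,w)=\Rho(X,Y)\,g(u,w),\qquad u,w\in N^\perp .
\end{equation}
This is symmetric in $u,w$, so the first Bianchi identity gives $R(u,w,X,Y)=0$. Hence $\nabla$ is flat along the totally geodesic leaves of $N^\perp$. By pair symmetry, the induced connection on $N^\perp/N$ is flat too.

Let $x^1,\dots,x^k$ be independent first integrals of $N^\perp$. Their gradients $\xi^A$ span $N$. They are parallel along the leaves, since $g(\nabla_u\xi^A,X)=g(\nabla_X\xi^A,u)=0$ for $u\in N^\perp$. Choose a parallel frame of $N^\perp/N$ and a $k$-dimensional transversal $S$ to the leaves. Along $S$, the frame lifts uniquely to vectors $s_i\in N^\perp$ orthogonal to $S$. Extend the $s_i$ by parallel transport along the leaves. Then the functions $h_{ij}=g(s_i,s_j)$ are constant, and $\nabla_Xs_i\in N$ for every $X$.

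The fields $s_i$ and $\xi^A$ commute. Their flows from $S$ define coordinates $(x,y,p)$ with $\pa_i=s_i$ and $\pa/\pa p_A=\xi^A$. In the notation of Lemma \ref{curv},
\[
\pa_\beta\, g(\pa_A,s_i)=g(\nabla_{\pa_A}\pa_\beta,s_i)=0 .
\]
Since $g(\pa_A,s_i)$ vanishes on $S$, it vanishes everywhere. Thus $g$ has the form \eqref{walker}.

Comparing \eqref{Ru} with Lemma \ref{curv}(i) gives
\begin{equation}\label{hess}
\pa_\alpha\pa_\beta H_{AB}=-2\,\Rho(\pa_A,\pa_B)\,g(\pa_\alpha,\pa_\beta).
\end{equation}
The right-hand side vanishes for $\pa_\alpha=\xi^C$. So Lemma \ref{curv}(ii) applies and yields a torsion-free connection $D$. As the curvature annihilates $\chi$, we have $\tr R^D=0$, so $D$ is locally special. With $r=m-2k$, the Ricci formula becomes
\[
(m-2)\Rho=2(k-1)\Rho^D+r\Rho .
\]
Since $k\ge2$, this means $\Rho=\Rho^D$. By \eqref{hess}, the function $H_{AB}+\Rho^D_{AB}|y|^2$ is affine in $(y,p)$, which is \eqref{ext}.
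\end{proof}

\begin{cor}\label{basic}
At a point off $\Sigma$, let $u\in N^\perp$ and $X\in T$. Then $\Omega(u,X)$ vanishes on $\mc N^\perp$. If all $\Omega(Y,Z)$ vanish on $\mc N^\perp$ at this point, then $\Omega(u,X)=0$.
\end{cor}

\begin{proof}
Use the metric of Proposition \ref{normal}. By \eqref{N} with $\eta=0$, the bundle $\mc N^\perp$ consists of the triples $(\sigma,w,0)$ with $w\in N^\perp$. The tensor $\Rho=\Rho^D_{AB}(x)\,\xi^A\odot\xi^B$ is parallel along $N^\perp$, and its derivatives lie in $N\odot N$. Hence $C(u,X)=0$. Since $W(u,X)w=0$ for $w\in N^\perp$, the first claim follows. The hypothesis of the second claim gives $W(Y,Z)u=0$ for all $Y,Z$. Then $W(u,X)=0$, and so $\Omega(u,X)=0$.
\end{proof}

\begin{rema}
The projective structure on the local leaf space of $N^\perp$ is determined by $\chi$. Indeed, two metrics leaving $\chi$ parallel differ by a factor $e^{2f}$ with $\grad f\in N$. Then $f$ depends only on $x$, and $D$ changes projectively with $\Ups=df$.
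\end{rema}

\subsection{Singular points}
We construct a vector field tangent to the leaves that contracts a neighborhood of a given point of $\Sigma$ in the transverse directions. A curvature form that is constant along the leaves then has to vanish.

\begin{lem}\label{contract}
Let $z\in\Sigma$, and let $\Theta$ be the curvature of a vector bundle with connection defined near $z$. Suppose that, off $\Sigma$, we have $\Theta(u,\cdot)=0$ for all $u\in N^\perp$. Then $\Theta=0$ near $z$.
\end{lem}

\begin{proof}
Fix any metric $g\in\cc$ near $z$. We shrink the neighborhood as needed.

\emph{Step 1: the vector field.} As $\sigma$ vanishes on $\mc N_z$, the subspace $\mc N_z+\R(0,0,1)$ is isotropic. Transport it in parallel along the rays of a chart centered at $z$. This gives a smooth isotropic subbundle $\mc K\supset\mc N$. Transporting $(0,0,1)$ and dividing by its last component gives a section $I_0=(\sigma_0,\mu_0,1)$ of $\mc K$. The formula for the tractor connection shows that
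\begin{equation}\label{mu0}
\mu_0=0,\qquad \nabla_X\mu_0=-X\qquad\text{at }z .
\end{equation}
We have $\mc K=\R I_0\oplus\mc K'$, where $\mc K'=\mc K\cap\ker\rho$. The map $\mu$ is injective on $\mc K'$ at $z$, hence nearby, and $K_0=\mu(\mc K')$ is an isotropic distribution.

Choose an isotropic complement $K_2$ to $K_0^\perp$ and put $K_1=(K_0\oplus K_2)^\perp$. Let $A$ be the endomorphism of $T=K_0\oplus K_1\oplus K_2$ that equals $j/2$ on $K_j$. It satisfies $g(AX,Y)+g(X,AY)=g(X,Y)$. Define
\[
\zeta=A\mu_0 .
\]
By \eqref{mu0}, we have $\zeta=0$ and $\nabla\zeta=-A$ at $z$.

\emph{Step 2: two algebraic properties of $\Theta$.} Since $\mc K$ is isotropic, $g(\zeta,\mu_0)=\frac12g(\mu_0,\mu_0)=-\sigma_0$. For $(\sigma,\mu,0)\in\mc K'$ we likewise get $g(\zeta,\mu)=g(\mu_0,\mu)=-\sigma$. Thus $g(\zeta,\mu)=-\sigma$ on all of $\mc K$. Off $\Sigma$ we have $N=\mu(\mc N\cap\ker\sigma)$, and therefore $\zeta\in N^\perp$.

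Off $\Sigma$, the isotropy of $\mc K$ also shows that $\mu(\mc K'\cap\ker\sigma)\subset N^\perp$. This subspace has codimension at most one in $K_0$. Consequently
\begin{equation}\label{theta}
\Theta(\zeta,\cdot)=0,\qquad \Theta|_{K_0\times K_0}=0 .
\end{equation}
These identities hold off $\Sigma$, and by continuity also on $\Sigma$.

\emph{Step 3: the flow.} The Bianchi identity $d^\nabla\Theta=0$ and the first equation in \eqref{theta} give
\[
(\nabla_\zeta\Theta)(X,Y)=-\Theta(\nabla_X\zeta,Y)-\Theta(X,\nabla_Y\zeta).
\]
Choose auxiliary Euclidean bundle metrics for which the $K_j$ are mutually orthogonal. The operator $\Theta\mapsto\Theta(A\cdot,\cdot)+\Theta(\cdot,A\cdot)$ is then symmetric. Its eigenvalues are at least $\frac12$ on the forms that vanish on $K_0\times K_0$. Similarly, the eigenvalues of $A$ on $K_1\oplus K_2\ni\zeta$ are at least $\frac12$. As we approach $z$, both $\nabla\zeta+A$ and the $\nabla_\zeta$-derivatives of the auxiliary metrics tend to zero. Hence, on some compact neighborhood $V$ of $z$,
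\[
\zeta\bigl(\|\Theta\|^2\bigr)\ge\tfrac12\|\Theta\|^2,\qquad \zeta\bigl(\|\zeta\|^2\bigr)\le-\tfrac12\|\zeta\|^2 .
\]
By the second inequality, the forward integral curve of $\zeta$ from a point $q$ has length at most $4\|\zeta(q)\|$ as long as it stays in $V$. If $q$ is close enough to $z$, it therefore stays in $V$ for all $t\ge0$. By the first inequality, $\|\Theta\|^2\ge e^{t/2}\|\Theta(q)\|^2$ along this curve. Since $\Theta$ is bounded on $V$, we conclude that $\Theta(q)=0$.
\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem \ref{C}]
The statements on $k$ and $\Sigma$ are in Proposition \ref{sigma}. Part (i) follows from Lemma \ref{scale} and Proposition \ref{normal}.

Let $z\in\Sigma$. By the first claim of Corollary \ref{basic}, Lemma \ref{contract} applies to the parallel subbundle $\mc N^\perp$. So $\Omega$ vanishes on $\mc N^\perp$ near $z$. By the second claim, Lemma \ref{contract} now applies to $\mc T$ itself. Thus $\Omega=0$, and so $W=0$, near $z$. This proves (ii). In the analytic case, $\Sigma\ne\emptyset$ would then force $W\equiv0$.
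\end{proof}

\begin{proof}[Proof of Theorems \ref{A} and \ref{B}]
If $W\equiv0$, the structure is conformally flat. Otherwise, by Theorem \ref{C}, it is conformally flat near the points of $\Sigma$ and is represented by \eqref{ext} near all other points. In split signature, \eqref{ext} is a modified PW metric by Lemma \ref{split}, and the flat metric is the PW metric of a flat connection. The converse statements follow from Proposition \ref{converse} and, in the flat case, by taking a constant spinor.
\end{proof}

\section{Examples}\label{s-ex}

We show that the new cases covered by the theorems occur on non-flat structures, and that three natural strengthenings are false.

\subsection{Non-pure spinors and other signatures}\label{ex1}
In \eqref{ext}, take the flat connection on $\R^2$, $\Psi=0$ and $\Phi=(x^2)^2\,dx^1\odot dx^1$. The metric is the product of $(U,h)$ with the submaximally symmetric metric discussed in \cite{HSSZ}. It is Ricci-flat and not flat, so $W\neq0$. Varying $U$ gives examples in every signature $(p,q)$ with $p,q\ge2$. In the remaining signatures, Theorem \ref{C} forces $W\equiv0$, because $k\geq 2$.

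Let $U$ have signature $(4,4)$. A non-null half-spinor $c$ of $U$ is annihilated by no non-zero vector. By Proposition \ref{converse}, $\xi^1\xi^2c$ extends to a parallel half-spinor satisfying \eqref{W}. Its kernel has rank $2$ in signature $(6,6)$, so it is not pure.

\subsection{The form of the Weyl condition}
Let $h$ be the standard form of signature $(4,4)$ on $U=\R^8$, and let $e$ be the standard positive definite form. Consider the metric of signature $(5,5)$
\[
g=2\,dx\odot dp+h(dy,dy)+e(y,y)\,dx\odot dx .
\]
By Lemma \ref{curv}, it is Ricci-flat, and every spinor annihilated by $\pa_p$ extends to a parallel one. For $u,w\in\ker dx$ with components $u',w'$ in $U$, we have
\[
W(u,X,Y,w)=-e(u',w')\,dx(X)\,dx(Y).
\]
Any $5$-dimensional tangent subspace contains a vector $u\in\ker dx$ with $u'\neq0$. So no such subspace satisfies (b), and $[g]$ is nowhere a modified conformal extension.

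On the other hand, with $c$ as above, the parallel half-spinor $\pa_p\,c$ has kernel $\R\pa_p$. It satisfies the literal condition (b), because $\pa_p$ is parallel. Hence $(\ker\chi)^\perp$ cannot be replaced by $\ker\chi$ in \eqref{W'}.

Next, choose a complex structure on $U$ that is orthogonal for both $h$ and $e$. The complex distribution $\mathbb C\pa_p\oplus U^{1,0}$ is parallel, and it is the kernel of a parallel complex pure spinor. Since $e$ vanishes on $U^{1,0}$, this spinor satisfies \eqref{W} with the tensor product taken over $\mathbb C$. Hence the tensor product in \eqref{W} has to be real.

\subsection{Zeros on non-flat structures}
Let $E=\R^{n+1}$, $n\ge2$, and let
\[
Q=\{(x,p)\in(E\oplus E^*)\setminus\{0\}:\ p(x)=0\}/\R_+
\]
be the flat conformal model. A pure spinor of $E\oplus E^*$ with kernel $E^*$ defines a twistor spinor $\chi$ on $Q$ with zero set $Z=\{x=0\}$. On the open set $x^0>0$, normalize $x^0=1$ and use $x^A,p_A$, $1\le A\le n$, as coordinates. There the conformal class contains $2\,dx^A\odot dp_A$, for which $\chi$ is parallel with kernel spanned by the $\xi^A$.

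Choose $\Phi$ with compact support in $\R^n$, given near the origin by the formula of section \ref{ex1}. Let $F$ be the part of the chart lying over the support. Its closure $\overline F$ in $Q$ is contained in $F\cup Z$. The inequality $|p_0|\le\mathrm{const}\cdot\max_A|p_A|$ holds on $F$, so $\overline F$ does not contain all of $Z$.

The manifold $\wt M=Q\setminus(\overline F\cap Z)$ is connected, and $F$ is closed in it. Adding $\Phi$ to the metric in the chart therefore defines a smooth conformal structure on $\wt M$, with $W\not\equiv0$. Identify the spinor bundles by means of the frame $(E_A,\xi^A)$ from the proof of Lemma \ref{curv}. In this frame the connection form takes values in $\Lambda^2N$, so $\chi$ is still parallel in the chart. It is thus a twistor spinor on $\wt M$ that satisfies \eqref{W} and has zeros.

\begin{rema}
The last example shows that, for smooth structures, the flatness in Theorem \ref{C}(ii) need not spread to all of $\wt M$. The example is not compact. We do not know whether $\Sigma\ne\emptyset$ forces conformal flatness on a closed smooth manifold.
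\end{rema}

\begin{thebibliography}{99}

\bibitem{Af} Z.~Afifi, \emph{Riemann extensions of affine connected spaces}, Quart. J. Math. Oxford (2) \textbf{5} (1954), 312--320.

\bibitem{BEG} T.~N.~Bailey, M.~G.~Eastwood and A.~R.~Gover, \emph{Thomas's structure bundle for conformal, projective and related structures}, Rocky Mountain J. Math. \textbf{24} (1994), 1191--1217.

\bibitem{Ba} C.~Batista, \emph{Pure subspaces, generalizing the concept of pure spinors}, arXiv:1310.0104.

\bibitem{BFGK} H.~Baum, T.~Friedrich, R.~Grunewald and I.~Kath, \emph{Twistors and Killing spinors on Riemannian manifolds}, Teubner, 1991.

\bibitem{Br} R.~L.~Bryant, \emph{Conformal geometry and 3-plane fields on 6-manifolds}, RIMS K\^oky\^uroku \textbf{1502} (2006), 1--15.

\bibitem{De} A.~Derdzinski, \emph{Noncompactness and maximum mobility of type III Ricci-flat self-dual neutral Walker four-manifolds}, arXiv:0905.1930.

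\bibitem{DM} A.~Derdzinski and K.~Masood, \emph{Null-projectability of Levi-Civita connections}, Results Math. \textbf{78} (2023), art.~141.

\bibitem{DR} A.~Derdzinski and W.~Roter, \emph{Projectively flat surfaces, null parallel distributions, and conformally symmetric manifolds}, arXiv:math/0604568.

\bibitem{HS} M.~Hammerl and K.~Sagerschnig, \emph{The twistor spinors of generic 2- and 3-distributions}, Ann. Global Anal. Geom. \textbf{39} (2011), 403--425.

\bibitem{HSSTZ} M.~Hammerl, K.~Sagerschnig, J.~\v Silhan, A.~Taghavi-Chabert and V.~\v Z\'adn\'ik, \emph{Conformal Patterson--Walker metrics}, arXiv:1604.08471.

\bibitem{HSSZ} M.~Hammerl, K.~Sagerschnig, J.~\v Silhan and V.~\v Z\'adn\'ik, \emph{Modified conformal extensions}, arXiv:2301.04238.

\bibitem{L1} A.~Lischewski, \emph{Towards a classification of pseudo-Riemannian geometries admitting twistor spinors}, arXiv:1303.7246.

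\bibitem{L2} A.~Lischewski, \emph{Reducible conformal holonomy in any metric signature and application to twistor spinors in low dimension}, arXiv:1408.1685.

\bibitem{PW} E.~M.~Patterson and A.~G.~Walker, \emph{Riemann extensions}, Quart. J. Math. Oxford (2) \textbf{3} (1952), 19--28.

\bibitem{TC} A.~Taghavi-Chabert, \emph{Pure spinors, intrinsic torsion and curvature in even dimensions}, arXiv:1212.3595.

\bibitem{TC2} A.~Taghavi-Chabert, \emph{Spinors on conformal Patterson--Walker spaces}, arXiv:2612.19009.

\end{thebibliography}

\end{document}
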